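\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autc}{\operatorname{Aut}_{\mathrm{c}}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title[Concordance rigidity for braided tori]{Motions as self-concordances, and concordance rigidity for braided tori in $4$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

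\begin{abstract}
A motion of the trivial link traces out a self-concordance, whose closure is a link of tori in the $4$-sphere, braided around an unknotted $2$-sphere. We prove that two such surface-links, axis included, are concordant only if they are isotopic, provided that the group of one of them contains no $F_2\times\Z$. Without this assumption the conclusion fails, but the stretch factor of the motion is always a concordance invariant. We also determine the image of the Artin-type invariants of Meilhan and Yasuhara for a family of non-slice links: every self-concordance of a closed pseudo-Anosov pure braid with its axis acts on the nilpotent quotients of the link group like a motion.
\end{abstract}

\maketitle

\section*{Introduction}

All manifolds and embeddings are smooth, and all links are ordered and oriented.

A concordance between two links in the $3$-ball is a union of annuli in $B^3\times[0,1]$, and so is a knotted surface. Meilhan and Yasuhara \cite{MY} studied from this angle the set $\mathcal{C}(L)$ of all concordances from a link $L$ to itself. Two elements of $\mathcal{C}(L)$ are \emph{surface-concordant} if they are concordant in $B^3\times[0,1]^2$ relative to their boundary. Under stacking, the equivalence classes form a group $\mathcal{G}(L)$, in which the inverse of $C$ is its reflection $\overline{C}$.

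Let $\pi_L$ be the group of $L$, and let $N_kG=G/\Gamma_kG$ denote the quotients of a group $G$ by its lower central series. Comparing the two ends of a concordance gives the \emph{Artin-type invariants}
$$\varphi^L_k:\mathcal{G}(L)\longrightarrow \Autc(N_k\pi_L),$$
where $\Autc$ consists of the automorphisms sending each meridian to a conjugate of itself. These maps are onto when $L$ is slice \cite[Thm.~1]{MY}. This suggests that concordance of surfaces is a very flexible relation, and so do the results on spheres: every $2$-knot is slice \cite{Kervaire}, and by a recent theorem of Ionin, Ivanov, Kuzminskiy and Mikhailov \cite{IIKM}, so is every link of $2$-spheres.

We show here that for a large class of links containing tori, concordance is as fine as isotopy.

\subsection*{Motions and braided tori}
A \emph{motion} of $L$ is a loop, based at $L$, in the space of links in the interior of $B^3$. Its trace is an element of $\mathcal{C}(L)$, and we use the same letter for both.

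Let $O_n$ be the trivial link with $n\ge2$ components, and let $F=\pi_{O_n}$, which is free on meridians $x_1,\dots,x_n$. The action on $F$ identifies the group of homotopy classes of motions of $O_n$ with $\Autc(F)$, see \cite{Goldsmith,BH}. This is the pure welded, or loop, braid group, and it contains the classical pure braid group.

Write $S^4=(B^3\times S^1)\cup(S^2\times D^2)$. Gluing the two ends of $C\in\mathcal{C}(O_n)$ gives $n$ tori in $B^3\times S^1$. The \emph{closure} $\widehat{C}$ is the union of these tori and of the \emph{axis} $S^2\times\{0\}$. Two surface-links are \emph{concordant} if their components cobound disjoint embedded products in $S^4\times[0,1]$.

If $\alpha$ is a motion of $O_n$, the exterior of $\widehat{\alpha}$ fibers over the circle, and its group is
$$G_\alpha=\langle F,t\mid tft^{-1}=\alpha(f),\ f\in F\rangle,$$
where $t$ is a meridian of the axis.

We call $\alpha\in\Aut(F)$ \emph{aperiodic} if no positive power of $\alpha$ agrees with an inner automorphism of $F$ on a non-cyclic subgroup. Equivalently, $G_\alpha$ does not contain $F_2\times\Z$. Pseudo-Anosov pure braids are aperiodic, and so is a random motion when $n\ge3$ (Remark \ref{rem:generic}).

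\subsection*{Concordance versus isotopy}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $\alpha$ and $\beta$ be motions of $O_n$, with $\alpha$ aperiodic. The following are equivalent.
\begin{itemize}
\item[(i)] The surface-links $\widehat{\alpha}$ and $\widehat{\beta}$ are concordant.
\item[(ii)] The surface-links $\widehat{\alpha}$ and $\widehat{\beta}$ are isotopic.
\item[(iii)] $\alpha$ and $\beta$ are conjugate in $\mathcal{G}(O_n)$.
\item[(iv)] $\alpha$ and $\beta$ are conjugate in $\Autc(F)$.
\end{itemize}
\end{thm}

Nothing is assumed about the concordance in (i). It need not be ribbon, and it may knot the axis. Some hypothesis on $\alpha$ is needed, as Proposition \ref{prop:example} shows.

Part of the conclusion survives for all motions. The \emph{stretch factor} of an automorphism $\sigma$ of a nontrivial group with finite generating set $S$ is
$$\lambda(\sigma)=\lim_{m\to\infty}\max_{s\in S}|\sigma^m(s)|^{1/m},$$
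where $|\cdot|$ is the word length. For a pseudo-Anosov braid, this is the dilatation.

\begin{thm}\label{thm:entropy}
Let $\alpha$ and $\beta$ be any motions of $O_n$. If $\widehat{\alpha}$ and $\widehat{\beta}$ are concordant, then $\lambda(\alpha)=\lambda(\beta)$.
\end{thm}

Each of the Milnor-type invariants of surfaces in \cite{MY,AMY} is read in one nilpotent quotient. No single such quotient determines the stretch factor, see Remark \ref{rem:milnor}.

\subsection*{Rigidity of self-concordances}
The same method controls the concordances themselves. First, a single aperiodic motion recognizes the motions among all self-concordances of the trivial link.

\begin{thm}\label{thm:central}
Let $\alpha$ be an aperiodic motion of $O_n$, and let $C\in\mathcal{C}(O_n)$. Suppose that $\overline{C}\cdot\alpha\cdot C$ is surface-concordant to a motion, as is the case if $C$ commutes with $\alpha$ in $\mathcal{G}(O_n)$. Then there is a motion $\gamma$ such that $\varphi^{O_n}_k(C)=\varphi^{O_n}_k(\gamma)$ for all $k$.
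\end{thm}

Next we turn to links that are not slice, for which the image of $\varphi^L_k$ is left open in \cite{MY}.

\begin{thm}\label{thm:mostow}
Let $L$ be the union of the closure of a classical pure braid $b$ on $n\ge 2$ strands and of its axis. Suppose that $b$ is aperiodic.
\begin{itemize}
\item[(i)] For each $C\in\mathcal{C}(L)$ there is a motion $\gamma$ of $L$ such that, for all $k$, the automorphisms $\varphi^L_k(C)$ and $\varphi^L_k(\gamma)$ differ by an inner automorphism.
\item[(ii)] For all $k$, every element in the image of $\varphi^L_k$ is realized by a motion of $L$.
\item[(iii)] If $b$ is pseudo-Anosov, the image of $\varphi^L_k$ in $\Out(N_k\pi_L)$ is finite, of order bounded independently of $k$. Moreover $\varphi^L_3$ is not onto.
\end{itemize}
\end{thm}

Theorems \ref{thm:central} and \ref{thm:mostow} concern Artin-type invariants only. We make no claim about self-concordances on which all of these invariants vanish.
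\medskip

The proofs take place in the pronilpotent completion $\hF$ of $F$. A concordance from $\widehat\alpha$ to $\widehat\beta$ produces a second $\alpha$-invariant copy $F'$ of $F$ in $\hF$, on which $\alpha$ acts as $\beta$. We show that $F'$ is algebraic over $F$, in a sense defined by Fox calculus over a division ring (Proposition \ref{prop:torus}). We then enclose $F$ and $F'$ in a canonical, and hence invariant, finitely generated group (Proposition \ref{prop:hull}). This group is hyperbolic by \cite{IIKM}, and the theory of Guirardel and Levitt \cite{GL} shows that it can only be larger than $F$ along subgroups where $\alpha$ is periodic.

That monodromy constrains concordance is a familiar idea in dimension three, under a ribbon hypothesis: see Casson and Gordon \cite{CG}, Baker \cite{Baker}, and Agol and Ren \cite{AR}. The use of algebraic elements of $\hF$ in link concordance goes back to Le Dimet \cite{LeDimet} and Levine \cite{Levine}, and the comparison of closures with string links to Habegger and Lin \cite{HL}. Besides the results of \cite{IIKM}, the construction of the canonical group uses ideas of Antol\'{\i}n and Jaikin-Zapirain \cite{AJZ} and of Kielak \cite{Kielak}.

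\section{Closures and completions}

This short section fixes conventions and proves two elementary lemmas.

Write $\widehat{G}=\varprojlim N_kG$. A homomorphism is \emph{$2$-connected} if it is bijective on $H_1(-;\Z)$ and surjective on $H_2(-;\Z)$. By Stallings' theorem \cite{Stallings}, it then induces isomorphisms of all nilpotent quotients, and thus of completions. The inclusion of either end of the exterior of a concordance is a homology equivalence, so it is $2$-connected on fundamental groups.

For $C\in\mathcal{C}(L)$, let $\pi_C$ be the group of its exterior. Let $\iota_0,\iota_1:\pi_L\to\pi_C$ be induced by the lower and upper ends, with basepoints joined by a vertical arc in $\partial B^3\times[0,1]$. The automorphisms $\varphi^L_k(C)$ are induced by
$$\varphi^L(C)=\widehat{\iota}_0^{\,-1}\,\widehat{\iota}_1\in\Aut(\widehat{\pi}_L),$$
and $\varphi^L$ is a homomorphism on $\mathcal{G}(L)$.

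We regard $F$ as a subgroup of $\hF$, and extend automorphisms of $F$ to $\hF$. If $\alpha\in\Aut(F)$ acts trivially on $H_1(F)$, then $\Gamma_kG_\alpha=\Gamma_kF$ for $k\ge2$ by \cite{FR}, so that
\begin{equation}\label{eq:semi}
N_kG_\alpha=N_kF\rtimes\langle t\rangle\quad(k\ge 2),\qquad \widehat{G}_\alpha=\hF\rtimes\langle t\rangle .
\end{equation}

\begin{lemma}\label{lem:easy}
Motions of $O_n$ that are conjugate in $\Autc(F)$ have isotopic closures. Motions that are conjugate in $\mathcal{G}(O_n)$ have concordant closures.
\end{lemma}
\begin{proof}
Conjugate motions are freely homotopic loops of links, and a free homotopy is an isotopy of closures. Next, a rotation of $S^1$ carries the closure of $\overline{C}\cdot\alpha\cdot C$ to that of $\alpha\cdot C\cdot\overline{C}$. The latter is surface-concordant to $\alpha$, and a surface-concordance closes up to a concordance.
\end{proof}

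Nontrivial elements of $\hF$ have cyclic centralizers \cite[Lem.~2.1]{IIKM}. This has the following consequence.

\begin{lemma}\label{lem:malnormal}
The subgroup $F$ is malnormal in $\hF$: if $g\in\hF$ and $F\cap gFg^{-1}\ne1$, then $g\in F$.
\end{lemma}
\begin{proof}
Two elements of $F$ that are conjugate in all nilpotent quotients are conjugate in $F$ \cite[Prop.~I.4.8]{LS}. So we may assume that $g$ centralizes a nontrivial element of $F$. As centralizers are cyclic, it suffices to prove that a cyclically reduced $u\in F\setminus\{1\}$ which is not a proper power in $F$ cannot be written $z^p$, with $z\in\hF$ and $p$ prime.

The subgroup $\langle u\rangle$ is the centralizer of $u$ in $F$, so it is closed in the pro-$p$ topology. Hence there is a finite $p$-quotient $P=F/U$ in which $u$ has order $r>1$, and in which $ba^{-1}\notin\langle u\rangle$ for all distinct proper prefixes $a,b$ of $u$. The word $u^r$ then labels an embedded cycle $c$ in the Cayley graph of $P$.

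If $u=z^p$, then $z$ commutes with $u^r$ in the finite $p$-group $F/[U,U]U^p$. So $z$ fixes the class of $c$ in $H_1(U;\mathbb{F}_p)$, and therefore preserves $c$. It acts on $c$ as a label-preserving rotation. Since $u$ is not a proper power, $z\in\langle u\rangle$ in $P$. This is impossible, because $z^p=u\neq1$ in a $p$-group.
\end{proof}

\section{Invariant subgroups of the completion}

The goal of this section is Theorem \ref{thm:invariant}, which is purely algebraic and applies to any automorphism of $F$.

\subsection{Algebraic subgroups}\label{sec:algebraic}
Let $\kk=\mathbb{F}_2$. Following \cite[\S2]{IIKM}, let $\D$ be the Linnell division ring of $\kk\hF$. For $G\le\hF$, let $\D_G$ be the division closure of $\kk G$ in $\D$. It depends only on the abstract group $G$, and the multiplication map $\D_G\otimes_{\kk G}\kk\hF\to\D$ is injective.

Modules are left modules, and $I_G$ is the augmentation ideal of $\kk G$. For groups $H\le G$, set
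$$T(G,H)=I_G/\kk G\,I_H\cong\ker\big(\kk[G/H]\to\kk\big).$$
This module is finitely presented if $G$ is finitely presented and $H$ is finitely generated. For $G\le\hF$, set $V_G=\D\otimes_{\kk G}I_G$. There are exact sequences
\begin{gather}
\Tor_1^{\kk G}(\D,T(G,H))\longrightarrow V_H\longrightarrow V_G\longrightarrow\D\otimes_{\kk G}T(G,H)\longrightarrow0,\label{eq:VT}\\
0\longrightarrow H_1(G;\D)\longrightarrow V_G\longrightarrow\D\longrightarrow0\qquad(G\neq1).\label{eq:VH}
\end{gather}

\begin{definition}
We say that $H$ \emph{spans} $G$ if $V_H\to V_G$ is onto. A subgroup of $\hF$ is \emph{algebraic} if it lies in a finitely generated group $G$, with $F\le G\le\hF$, which is spanned by $F$.
\end{definition}

Let $E_k$ be the Ore division ring of fractions of $\kk[N_kF]$. We collect the known results that we need.

\begin{theorem}[\cite{IIKM,JZ}]\label{thm:facts}
Let $G\le\hF$ be finitely generated, and let $H\le G$.
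\begin{itemize}
\item[(a)] $G$ is torsion-free and hyperbolic, and its finitely generated subgroups are quasiconvex. In particular, $G$ is finitely presented, and the intersection of two finitely generated subgroups of $\hF$ is finitely generated.
\item[(b)] $H_2(G;\D)=0$. If also $H_1(G;\D)=0$, then $G$ is cyclic.
\item[(c)] The elements $g\in G$ such that $1\otimes(g-1)$ lies in the image of $V_H\to V_G$ form a finitely generated subgroup, which is spanned by $H$.
\item[(d)] If $H$ is finitely generated and $V_H\to V_G$ is bijective, then $T(G,H)$ has projective dimension at most $1$, and $\Tor_1^{\kk G}(\D,T(G,H))=0$.
\item[(e)] Let $G\neq1$, and let $M$ be a finitely presented $\kk G$-module with $\D\otimes_{\kk G}M=0$. Then $G$ has a finite index subgroup $U=K\rtimes\langle s\rangle$, with $s$ of infinite order, such that $\kk K((s))\otimes_{\kk U}M=0$. Here $\kk K((s))$ is the ring of twisted Laurent series.
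\item[(f)] If $F\le G$ and $M$ is a finitely presented $\kk G$-module, then $\dim_\D\D\otimes_{\kk G}M=\dim_{E_k}E_k\otimes_{\kk G}M$ for all large $k$.
\end{itemize}
\end{theorem}

Part (a) is \cite[Thm.~B, Cor.~B.1]{IIKM}. Parts (b) and (c) are \cite[Lem.~3.2 and formula (2)]{IIKM}, and (d) is \cite[Prop.~3.3]{IIKM}. Part (e) is a form of Kielak's theorem \cite{Kielak}; it is obtained by applying \cite[Lem.~2.2]{IIKM} to the entries of a splitting, over $\D_G$, of a presentation matrix of $M$. In that situation $\D_G=\D_U\otimes_{\kk U}\kk G$, and $\D_U$ is the ring of fractions of the twisted Laurent polynomial ring $\D_K[s^{\pm1}]$. Part (f) is the approximation theorem \cite[Thm.~1.2]{JZ}, applied to the quotients $N_kF$ of $G$.

\subsection{Invariant hulls}
Suppose that $H$ is algebraic and $\alpha$-invariant. The group $\langle F,H\rangle$ is invariant, but there is no reason for $F$ to span it. A larger group spanned by $F$, on the other hand, need not be invariant. We can nevertheless have both properties.

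\begin{proposition}\label{prop:hull}
Let $\alpha\in\Aut(F)$, and let $H\le\hF$ be a finitely generated algebraic subgroup with $\alpha(H)=H$. Then there is a finitely generated group $A\le\hF$ which contains $F$ and $H$, is spanned by $F$, and satisfies $\alpha(A)=A$.
\end{proposition}
\begin{proof}
Among the finitely generated subgroups $B\le\hF$ that contain $F$ and $H$ and are spanned by $F$, let $\mathcal{B}$ be the set of those for which $\dim V_B$ is minimal. This set is nonempty, and $\alpha$ permutes it. We show that it has a least element, which is then the required group.

Let $B_1,B_2\in\mathcal{B}$ and $G=\langle B_1,B_2\rangle$. The images of $V_{B_1}$ and $V_{B_2}$ generate $V_G$, so $F$ spans $G$. The maps $V_{B_i}\to V_G$ are thus onto, and they are bijective by minimality. Hence $G\in\mathcal{B}$, and Theorem \ref{thm:facts}(d) applies to every nested pair in $\mathcal{B}$.
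\medskip

\noindent\emph{Step 1: $\mathcal{B}$ is closed under intersection.} We follow the proof of inertia in \cite{AJZ}. With the above notation, let $B=B_1\cap B_2$ and $T=T(G,B_1)$. The right $\kk G$-module $\D_{B_2}\otimes_{\kk B_2}\kk G$ embeds in $\D$. Since $T$ has projective dimension at most $1$, we obtain
$$\Tor_1^{\kk B_2}(\D_{B_2},T)=\Tor_1^{\kk G}(\D_{B_2}\otimes_{\kk B_2}\kk G,\,T)\subset\Tor_1^{\kk G}(\D,T)=0 .$$
Extending scalars gives $\Tor_1^{\kk B_2}(\D,T)=0$.

Now $T'=T(B_2,B)$ is a $\kk B_2$-submodule of $T$. The quotient $T/T'$ is a direct sum of permutation modules $\kk[B_2/S]$, where $S=B_2\cap gB_1g^{-1}$ is finitely generated. By Theorem \ref{thm:facts}(b),
$$\Tor_2^{\kk B_2}(\D,T/T')=\bigoplus H_2(S;\D)=0.$$
Therefore $\Tor_1^{\kk B_2}(\D,T')=0$, and $V_B\to V_{B_2}$ is injective by (\ref{eq:VT}). As the composite $V_F\to V_B\to V_{B_2}$ is onto, the second map is bijective and the first is onto. The group $B$ is finitely generated, so $B\in\mathcal{B}$.
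\medskip

\noindent\emph{Step 2: descending chains in $\mathcal{B}$ are finite.} Fix $G\in\mathcal{B}$, and apply Theorem \ref{thm:facts}(e) to $M=T(G,F)$. Consider the rings
$$R=\D_K[s^{\pm1}]\qquad\text{and}\qquad\mathcal{N}=\kk K((s)).$$
Both lie in the division ring $\D_K((s))$, which contains $\D_U$, and $R\cap\mathcal{N}=\kk U$. The $R$-module $R\otimes_{\kk U}M$ is finitely generated and torsion, so it has finite dimension over $\D_K$. For $B\in\mathcal{B}$ with $B\le G$, the module $T_B=T(G,B)$ is a quotient of $M$. Hence $\mathcal{N}\otimes_{\kk U}T_B=0$, and
$$\ell(B):=\dim_{\D_K}R\otimes_{\kk U}T_B\ \le\ \dim_{\D_K}R\otimes_{\kk U}M<\infty .$$

We claim that $T_B\to R\otimes_{\kk U}T_B$ is injective. Take a projective resolution
$$0\longrightarrow P_1\stackrel{\partial}{\longrightarrow}P_0\longrightarrow T_B\longrightarrow0$$
over $\kk G$, and restrict it to $\kk U$. By Theorem \ref{thm:facts}(d), $\partial$ remains injective over $\D_U$, and hence over $\D_K((s))$. Suppose that $v\in P_0$ represents zero in $R\otimes T_B$, so that $v=\partial w$ with $w\in R\otimes P_1$. We also have $v=\partial w'$ with $w'\in\mathcal{N}\otimes P_1$. Then $w=w'$. Since $P_1$ is projective and $R\cap\mathcal{N}=\kk U$, this element lies in $P_1$. The claim follows.

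If $B'\in\mathcal{B}$ is a proper subgroup of $B$, the surjection $T_{B'}\to T_B$ has nonzero kernel. By the claim, so does $R\otimes T_{B'}\to R\otimes T_B$. Thus $\ell(B')>\ell(B)$, and Step 2 follows from the bound on $\ell$.
\medskip

By Step 2, $\mathcal{B}$ has a minimal element. By Step 1, it is contained in all the others.
\end{proof}

\subsection{Splittings and rigidity}
We use the following description of the automorphisms of a relatively hyperbolic group.

\begin{theorem}[{Guirardel--Levitt \cite[\S3.3 and \S4]{GL}}]\label{thm:GL}
Let $A$ be a torsion-free group which is hyperbolic relative to a finitely generated, non-cyclic, proper subgroup $F$. Assume that $F$ lies in no proper free factor of $A$. Then $A$ acts minimally and cocompactly on a tree $\mathcal{T}$, possibly a point, with infinite edge stabilizers, such that the following hold.
\begin{itemize}
\item[(1)] $F$ fixes a vertex, and $\mathcal{T}$ is invariant under the automorphisms of $A$ that preserve $F$.
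\item[(2)] Each vertex is of one of three types. An \emph{elementary} vertex has a stabilizer which is infinite cyclic or conjugate to $F$. A \emph{surface} vertex has as stabilizer the group of a compact hyperbolic surface; the incident edge groups and its intersections with the conjugates of $F$ are cyclic. The other vertices are called \emph{rigid}. Each edge has exactly one elementary endpoint.
\item[(3)] Every automorphism of $A$ preserving $F$ has a positive power which acts trivially on the graph $\mathcal{T}/A$, and induces the trivial outer automorphism on each rigid vertex group.
\end{itemize}
\end{theorem}

In (3), this power agrees on each rigid vertex group with conjugation by some element of $A$.

\begin{theorem}\label{thm:invariant}
Let $\alpha\in\Aut(F)$, and let $H\le\hF$ be a nontrivial finitely generated algebraic subgroup with $\alpha(H)=H$.
\begin{itemize}
\item[(i)] We have $\lambda(\alpha|_H)\le\lambda(\alpha)$.
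\item[(ii)] If $\alpha$ is aperiodic, then $H\le F$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $A$ be given by Proposition \ref{prop:hull}, and set $\tau=\alpha|_A$. Since $H$ is quasiconvex in $A$, it is undistorted, and $\lambda(\alpha|_H)\le\lambda(\tau)$. Both statements are thus clear if $A=F$. Assume from now on that $A\neq F$.

The subgroup $F$ is quasiconvex in $A$, and malnormal by Lemma \ref{lem:malnormal}. So $A$ is hyperbolic relative to $F$ \cite[Thm.~7.11]{Bowditch}. If $A=A_1*A_2$ with $F\le A_1$, then $V_A=V_{A_1}\oplus V_{A_2}$. Since $F$ spans $A$, we get $V_{A_2}=0$, and $A_2=1$ by (\ref{eq:VH}). Theorem \ref{thm:GL} therefore applies. Let $\sigma=\tau^m$ be as in part (3) of that theorem.

We first make an observation.
\begin{itemize}
\item[($*$)] \emph{Let $A$ act cocompactly on a tree with infinite cyclic edge stabilizers, and let $F$ fix a vertex $v$. Then each vertex outside the orbit of $v$ has cyclic stabilizer.}
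\end{itemize}
Indeed, infinite cyclic subgroups of $\hF$ have no homology with coefficients in $\D$. So the Mayer--Vietoris sequence gives $H_1(A;\D)=\bigoplus_wH_1(A_w;\D)$, with one summand for each orbit of vertices. By (\ref{eq:VH}), $H_1(F;\D)\to H_1(A;\D)$ is onto, so only the summand of $v$ can be nonzero. The vertex groups are finitely generated, and ($*$) follows from Theorem \ref{thm:facts}(b).

It follows that $\mathcal{T}$ has no surface vertex. Otherwise, collapse all the edges that do not meet the orbit of such a vertex $w$. The stabilizer of $w$ is unchanged, is not cyclic, and contains no conjugate of $F$. This contradicts ($*$).
\medskip

\noindent\emph{Proof of} (ii). Suppose that $\alpha$ is aperiodic. Let $J$ be a nontrivial subgroup of $F$ which fixes a rigid vertex. Then $\sigma$ agrees on $J$ with conjugation by some $g\in A$. As $\sigma(J)\le F$, Lemma \ref{lem:malnormal} gives $g\in F$. By aperiodicity, $J$ is cyclic.

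Consequently the vertex $v$ fixed by $F$ is elementary, with stabilizer $F$, and all the edges at $v$ have infinite cyclic stabilizers. There is at least one such edge, since $A\ne F$. Collapse all the edges that do not meet the orbit of $v$. In the resulting minimal tree, let $w$ be a neighbor of $v$. It is not in the orbit of $v$, so its stabilizer is cyclic by ($*$). By minimality, $w$ has a second neighbor, which is of the form $gv$ with $g\notin F$. The stabilizers of these two edges are infinite subgroups of the cyclic group $A_w$, so they intersect nontrivially. Hence $F\cap gFg^{-1}\neq1$, against Lemma \ref{lem:malnormal}. So the case $A\neq F$ does not occur.
\medskip

\noindent\emph{Proof of} (i). Composing with an inner automorphism does not change the stretch factor. Let $P$ be the path group of the graph of groups $\mathcal{T}/A$. It is generated by the vertex groups and the edges, it is finitely generated, and it retracts onto $A$. Up to an inner automorphism, $\sigma$ is the restriction of an automorphism $\tilde\sigma$ of $P$ which preserves each vertex group and sends each edge $e$ to $a_e\,e\,b_e$, where $a_e$ and $b_e$ lie in the adjacent vertex groups \cite{Bass}.

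On a rigid vertex group, $\tilde\sigma$ is inner. On a cyclic one, it has order at most $2$. On the vertex group $F$, if there is one, it equals $\alpha^m$ up to an inner automorphism, because $F$ is its own normalizer. So for any $\mu>\lambda(\alpha)^m$ and any element $a$ of a vertex group, the length of $\tilde\sigma^j(a)$ is $O(\mu^j)$. The same bound holds for
$$\tilde\sigma^j(e)=\tilde\sigma^{j-1}(a_e)\cdots\tilde\sigma(a_e)\,a_e\;e\;b_e\,\tilde\sigma(b_e)\cdots\tilde\sigma^{j-1}(b_e).$$
Hence $\lambda(\tau)^m=\lambda(\sigma)\le\lambda(\alpha)^m$.
\end{proof}

\begin{corollary}\label{cor:conj}
Let $\alpha,\beta\in\Aut(F)$ and $\phi\in\Aut(\hF)$ satisfy $\phi\beta=\alpha\phi$. Suppose that $\phi(F)$ and $\phi^{-1}(F)$ are algebraic. Then $\lambda(\alpha)=\lambda(\beta)$. If $\alpha$ is aperiodic, then $\phi(F)=F$.
\end{corollary}
\begin{proof}
The group $\phi(F)$ is $\alpha$-invariant, and $\phi$ identifies $\beta$ with the restriction of $\alpha$ to it. So $\lambda(\beta)\le\lambda(\alpha)$, and equality holds by symmetry. If $\alpha$ is aperiodic, then $\phi(F)\le F$. This makes $\beta$ aperiodic too, and by symmetry $\phi^{-1}(F)\le F$.
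\end{proof}

\section{Rigidity of concordances}

To apply Corollary \ref{cor:conj}, we must show that the automorphisms of $\hF$ coming from concordances are algebraic. We do this first for self-concordances of $O_n$, and then for closures.

\subsection{Self-concordances of the trivial link}
The next lemma is a standard fact in the spirit of \cite{Strebel}.

\begin{lemma}\label{lem:nakayama}
Let $N=N_kF$, and let $M$ be a finitely generated $\kk N$-module with $M=I_NM$. Then $E_k\otimes_{\kk N}M=0$.
\end{lemma}
\begin{proof}
A column $u$ of generators satisfies $(1-Y)u=0$, for some square matrix $Y$ with entries in $I_N$. Since $N$ is residually a finite $2$-group, $\bigcap_jI_N^{\,j}=0$. A row $v$ with $v=vY$ has its entries in this intersection, so it vanishes. Thus $1-Y$ is invertible over $E_k$.
\end{proof}

\begin{proposition}\label{prop:string}
For every $C\in\mathcal{C}(O_n)$, the group $\varphi^{O_n}(C)(F)$ is algebraic.
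\end{proposition}
\begin{proof}
Let $B$ be the image of $\pi_C$ in $\hF$ under $\widehat{\iota}_0^{\,-1}$. It is finitely generated, and contains $F$ and $\varphi^{O_n}(C)(F)$. Since $H_1(F)\to H_1(B)$ is onto, the module $T=T(B,F)$ satisfies $T=I_BT$. By Lemma \ref{lem:nakayama}, $E_k\otimes_{\kk B}T=0$ for all $k$. By Theorem \ref{thm:facts}(f), $F$ spans $B$.
\end{proof}

\subsection{Concordances between mapping tori}\label{sec:tori}
We work in the following setting, which covers concordances of both classical links and surface-links.

Let $\alpha,\beta\in\Aut(F)$ act trivially on $H_1(F)$. Let $\Pi$ be a finitely presented group, with $2$-connected homomorphisms
$$i_0:G_\alpha\longrightarrow\Pi\longleftarrow G_\beta:i_1$$
such that $i_0(t)=i_1(t)$, and such that $i_0(x_j)$ and $i_1(x_j)$ are homologous for each $j$. By (\ref{eq:semi}), the isomorphism
$$\Phi=\widehat{i}_0^{\,-1}\,\widehat{i}_1:\widehat{G}_\beta\longrightarrow\widehat{G}_\alpha$$
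fixes $t$ and restricts to an automorphism $\phi$ of $\hF$ with $\phi\beta=\alpha\phi$.

The argument of Proposition \ref{prop:string} does not apply, since the infinite cyclic cover of a concordance need not be a homology cobordism. Instead, we use that $t$ acts unipotently on the homology coming from $G_\beta$, whereas the homology of $\Pi$ relative to $G_\alpha$ has no coinvariants.

\begin{proposition}\label{prop:torus}
The group $\phi(F)$ is algebraic.
\end{proposition}
\begin{proof}
Let $\rho:\Pi\to\widehat{G}_\alpha$ be induced by $\widehat{i}_0^{\,-1}$. Since $\rho\, i_0$ is the inclusion, we may regard $G_\alpha$ as a subgroup of $\Pi$. Set $\Pi'=\rho^{-1}(\hF)$, so that $\Pi=\Pi'\rtimes\langle t\rangle$.

The $\kk\Pi$-module $M=T(\Pi,G_\alpha)$ is finitely presented, and $M=I_\Pi M$ because $H_1(G_\alpha)\to H_1(\Pi)$ is onto. As $\Pi/G_\alpha=\Pi'/F$, its restriction to $\Pi'$ is $T(\Pi',F)$. For $g\in\Pi$, let $\delta(g)\in M$ be the class of $g-1$. Then $\delta(gh)=\delta(g)+g\delta(h)$ and $\delta(t)=0$. Writing $\delta'=\delta\circ i_1$, we deduce that
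\begin{equation}\label{eq:t}
t\,\delta'(f)=\delta'(\beta(f))\qquad(f\in F).
\end{equation}

\noindent\emph{Step 1: the elements $\delta'(x_j)$ vanish in $E_k\otimes_{\kk\Pi'}M$, for all $k\ge2$.} Set $N=N_kF$ and $Q=N_kG_\alpha=N\rtimes\langle t\rangle$. The $\kk Q$-module $M_k=\kk Q\otimes_{\kk\Pi}M$ is finitely generated, and $M_k=I_QM_k$.

Let $M'\subset M_k$ be the $\kk N$-submodule generated by the $\delta'(x_j)$. It contains all of $\delta'(F)$, so it is a $\kk Q$-submodule by (\ref{eq:t}). Since $Q$ is a finitely generated nilpotent group, $I_Q$ has the Artin--Rees property \cite[Ch.~11]{Passman}. For large $r$ we thus have
$$M'=M'\cap I_Q^{\,r}M_k\subset I_QM' .$$
The map $F\to M'/I_NM'$ induced by $\delta'$ is a homomorphism, and $\beta$ acts trivially on $H_1(F)$. By (\ref{eq:t}), $t$ therefore acts trivially on $M'/I_NM'$. Hence $M'=I_QM'=I_NM'$, and Step 1 follows from Lemma \ref{lem:nakayama}.
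\medskip

\noindent\emph{Step 2: passing to an ultraproduct.} Let $E=\prod_\omega E_k$, for a nonprincipal ultrafilter $\omega$. This is a division ring which receives $\kk\hF$, and on which $\alpha$ acts. We have $E\otimes_{\kk\Pi'}M=E[t^{\pm1}]\otimes_{\kk\Pi}M$, where the Laurent polynomial ring is twisted by $\alpha$, and likewise for each $E_k$.

Let $\Delta$ be a finite presentation matrix for $M$, and let $v$ be a row vector representing $\delta'(x_j)$. By Step 1, $v$ lies in the row space of $\Delta$ over each $E_k[t^{\pm1}]$. We claim that the same holds over $E[t^{\pm1}]$.

This ring is left and right Euclidean, for the degree given by the difference between the extreme exponents. So there are invertible matrices $X,Y$ over it such that $X\Delta Y$ is diagonal. Let $d_i$ be the diagonal entry in the $i$th column, or $0$ if there is none. Write the $i$th entry of $vY$ as $q_id_i+r_i$, where $r_i=0$, or $d_i=0$, or $\deg r_i<\deg d_i$. These identities, together with those defining $X^{-1}$ and $Y^{-1}$, involve finitely many elements of $E$. They therefore hold over $E_k[t^{\pm1}]$, with the same nonzero coefficients, for $\omega$-almost all $k$. Step 1 then forces every $r_i$ to vanish, which proves the claim.
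\medskip

\noindent\emph{Step 3: conclusion.} We have shown that the $\delta'(x_j)$ vanish in $E\otimes_{\kk\Pi'}T(\Pi',F)$. Apply $\rho$, and recall that tensor products commute with direct limits. We find a finitely generated group $G\le\hF$, containing $H=\langle F,\phi(F)\rangle$, such that the elements $\phi(x_j)-1$ vanish in $E\otimes_{\kk G}T(G,F)$. In other words, the surjection
$$T(G,F)\longrightarrow T(G,H)$$
becomes bijective over $E$.

Both modules are finitely presented. By Theorem \ref{thm:facts}(f), each of them has the same dimension over $E$ as over $\D$. So the surjection also becomes bijective over $\D$, which means that $V_F$ and $V_H$ have the same image in $V_G$. By Theorem \ref{thm:facts}(c), $H$ lies in a finitely generated subgroup of $G$ spanned by $F$.
\end{proof}

The hypotheses are symmetric in $\alpha$ and $\beta$, so $\phi^{-1}(F)$ is algebraic too. Corollary \ref{cor:conj} now gives the following general form of Theorems \ref{thm:main} and \ref{thm:entropy}.

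\begin{theorem}\label{thm:general}
In the above setting, $\lambda(\alpha)=\lambda(\beta)$. If $\alpha$ is aperiodic, then $\phi\in\Aut(F)$, and $\Phi$ restricts to an isomorphism $G_\beta\to G_\alpha$.
\end{theorem}

\subsection{Proofs of the main results}

\subsubsection{Proof of Theorems \ref{thm:main} and \ref{thm:entropy}}
Suppose that $\widehat\alpha$ and $\widehat\beta$ are concordant, and let $\Pi$ be the group of the exterior of a concordance. Put the two basepoints on the boundary of a tubular neighborhood of the axis, and join them by an arc in the corresponding boundary component of the exterior. The two ends then induce $2$-connected maps $i_0$ and $i_1$ with $i_0(t)=i_1(t)$. Moreover $i_0(x_j)$ and $i_1(x_j)$ are conjugate, being meridians of the same component. Theorem \ref{thm:general} applies, and gives Theorem \ref{thm:entropy}.

If $\alpha$ is aperiodic, it also gives $\phi\in\Aut(F)$ with $\beta=\phi^{-1}\alpha\phi$. The element $\phi(x_j)$ is conjugate to $x_j$ in $\hF\rtimes\langle t\rangle$. Since $\alpha\in\Autc(F)$, it is already conjugate to $x_j$ in $\hF$, and hence in $F$ by Lemma \ref{lem:malnormal}. So $\phi\in\Autc(F)$. This proves (i)$\Rightarrow$(iv) in Theorem \ref{thm:main}.

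The implications (iv)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i) are Lemma \ref{lem:easy}, while (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(iii) are clear. \qed

\subsubsection{Proof of Theorem \ref{thm:central}}
Set $\phi=\varphi^{O_n}(C)$. By hypothesis, $\beta=\phi^{-1}\alpha\phi$ lies in $\Autc(F)$. Proposition \ref{prop:string}, applied to $C$ and to $\overline{C}$, shows that $\phi(F)$ and $\phi^{-1}(F)$ are algebraic. By Corollary \ref{cor:conj}, $\phi$ restricts to an automorphism of $F$. It sends each $x_j$ to a conjugate of $x_j$ in $\hF$, so it lies in $\Autc(F)$ by Lemma \ref{lem:malnormal}. Take for $\gamma$ the corresponding motion. \qed

\subsubsection{Proof of Theorem \ref{thm:mostow}}
We have $\pi_L=G_b$, where $t$ is a meridian of the axis. Let $C\in\mathcal{C}(L)$, and set $\Pi=\pi_C$ and $i_0=\iota_0$. Let $i_1$ be obtained from $\iota_1$ by joining the basepoints along the annulus of the axis, so that $i_0$ and $i_1$ agree on the peripheral subgroup of the axis. Then $\Phi$ differs from $\varphi^L(C)$ by an inner automorphism of $\widehat\pi_L$. By Theorem \ref{thm:general}, $\Phi$ restricts to an automorphism of $\pi_L$.

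Let $l_j$ be the preferred longitude of the $j$th strand that commutes with $x_j$. The $j$th annulus of $C$ provides $g\in\widehat\pi_L$ with
$$\Phi(x_j)=gx_jg^{-1}\qquad\text{and}\qquad\Phi(l_j)=gl_jg^{-1}.$$
The exponent of $t$ in $l_j$ is $\pm1$. After multiplying $g$ on the right by a power of $l_j$, we may thus assume that $g\in\hF$. Then $g\in F$ by Lemma \ref{lem:malnormal}. So $\Phi$ preserves the peripheral system of $L$.

The link $L$ is not split. By Waldhausen's theorem \cite{Waldhausen}, $\Phi$ is induced, up to conjugation, by an orientation-preserving diffeomorphism of $S^3$ which preserves each oriented component of $L$. We may assume that it is the identity outside $B^3$. By Cerf's theorem \cite{Cerf} it is then isotopic to the identity relative to the complement of $B^3$. The isotopy, run in the appropriate direction, gives the motion required in (i).

Every inner automorphism of $\pi_L$ is induced by a motion: push the ball $S^3\setminus B^3$ around a loop in the complement of $L$, and argue as above. So (ii) follows from (i).

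If $b$ is pseudo-Anosov, then $n\geq3$ and $L$ is hyperbolic, so $\Out(\pi_L)$ is finite. Its order bounds that of the image of $\varphi^L_k$ in $\Out(N_k\pi_L)$, by (i). Finally, for $i\neq j$, there is an automorphism of $N_3\pi_L$ which conjugates $x_i$ by $x_j$ and fixes the other generators. By (\ref{eq:semi}), these automorphisms generate a free abelian subgroup of $\Autc(N_3\pi_L)$ of rank $n(n-1)$. The inner automorphisms of $N_3\pi_L$ form an abelian group of rank at most $n+1<n(n-1)$. So $\varphi^L_3$ is not onto. \qed

\subsection{Some examples}
We first show that aperiodicity cannot be dropped from Theorem \ref{thm:main}.

For $w\in F_2=\langle x_1,x_2\rangle$, let $\alpha_w$ be the motion of $O_3$ which fixes $x_1$ and $x_2$ and sends $x_3$ to $wx_3w^{-1}$. It is obtained by making the third circle very small and carrying it around a loop in the complement of the first two.

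\begin{proposition}\label{prop:example}
Let $w=x_1x_2$ and $w'=x_1x_2x_1x_2x_1^{-1}x_2^{-1}$. Then $\widehat{\alpha}_w$ and $\widehat{\alpha}_{w'}$ are concordant, but not isotopic.
\end{proposition}
\begin{proof}
Let $\psi$ be the endomorphism of $F_2$ which fixes $x_1$ and sends $x_2$ to $ux_2u^{-1}$, with $u=x_2x_1$. Then $\psi(w)=w'$. There is $C\in\mathcal{C}(O_2)$ for which $\iota_0$ is an isomorphism and $\iota_1=\iota_0\psi$. It is the Tube of a welded string link whose second strand passes under the initial arcs of the two strands, in the order prescribed by $u$; see \cite{ABMW} and the proof of \cite[Thm.~1(ii)]{MY}. Let $C'\in\mathcal{C}(O_3)$ be the union of $C$ and of a thin vertical tube near the basepoint.

Each of $C'\cdot\alpha_w$ and $\alpha_{w'}\cdot C'$ consists of $C$ and of a thin tube along an arc. The two arcs are homotopic in the complement of $C$, because $\iota_1(w)=\iota_0(w')$. They are therefore isotopic. A thin tube with given ends is determined by its core, since the oriented $2$-planes in $\mathbb{R}^3$ form a simply connected space. So $\alpha_w$ and $\alpha_{w'}$ are conjugate in $\mathcal{G}(O_3)$, and their closures are concordant by Lemma \ref{lem:easy}.

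After deleting the axis, the two surface-links have groups
$$\langle x_1,x_2,x_3\mid[w,x_3]\rangle\cong\Z*\Z^2\qquad\text{and}\qquad F_2*_{\langle w'\rangle}\Z^2 .$$
A primitive element of $F_2$ homologous to $x_1x_2$ is conjugate to $x_1x_2$. Hence $w'$ lies in no proper free factor of $F_2$. Let the second group act on a tree with trivial edge stabilizers. Then $\Z^2$ fixes a vertex, which is the only vertex fixed by $w'$, and so $F_2$ fixes it too. The second group is thus freely indecomposable, unlike the first.
\end{proof}

\begin{remark}\label{rem:milnor}
Fix $k$, and let $n\ge3$. The $k$th term of the lower central series of the pure braid group is a non-central normal subgroup of the braid group, so it contains a pseudo-Anosov element $b$ \cite{Ivanov}. All powers of $b$, viewed as motions of $O_n$, have trivial $\varphi^{O_n}_k$. By Theorem \ref{thm:entropy}, the surface-links $\widehat{b^m}$, for $m\ge0$, are nevertheless pairwise non-concordant.
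\end{remark}

\begin{remark}\label{rem:generic}
A pseudo-Anosov pure braid $b$ is aperiodic, since $G_b$ is the group of a hyperbolic link. More generally, let $n\ge3$, and suppose that $\alpha\in\Autc(F)$ is fully irreducible relative to the free factors $\langle x_1\rangle,\dots,\langle x_n\rangle$. Its attracting $\mathbb{R}$-tree is arational, and has cyclic point stabilizers \cite{GH}. A finitely generated subgroup on which a power of $\alpha$ is inner fixes a point of this tree, so $\alpha$ is aperiodic. The relatively fully irreducible elements are those that act loxodromically on the relative free factor graph \cite{GH}. By \cite{MT}, a simple random walk on $\Autc(F)$ is therefore aperiodic with probability tending to $1$.
\end{remark}

\end{document}
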